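\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}

\begin{document}
\title{Common tame covers of curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any two hyperbolic curves of genus zero over $\Fbar$ are shown to have a common finite \'etale cover which is tamely ramified at infinity over both. It follows that Mochizuki's finiteness theorem for isogenous curves fails for tame covers in every positive characteristic. In odd characteristic it fails for every affine hyperbolic type other than $(0,3)$.
\end{abstract}
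\maketitle

\section{Introduction}

Two smooth curves are called \emph{isogenous} if some curve is a finite \'etale cover of both. In characteristic zero this is a very restrictive relation between hyperbolic curves, as the following theorem shows.

\begin{thm}[{\bf Mochizuki} {\cite[Theorem A]{Mo2}}]\label{moch}
Let $U$ be a hyperbolic curve over an algebraically closed field of characteristic zero, and let $2g-2+n>0$. Up to isomorphism, only finitely many curves of genus $g$ with $n$ punctures are isogenous to $U$.
\end{thm}

In characteristic $p>0$, Tamagawa \cite{Ta2} proved that any two affine curves over $\Fbar$ are isogenous. His covers may be wildly ramified at infinity, so the Euler characteristic is not multiplicative, and even the affine line is isogenous to hyperbolic curves. The closer analogue of characteristic zero is obtained by requiring both covers to be tame. Tame covers multiply the Euler characteristic by the degree, there are finitely many of each degree, and each of them lifts to characteristic zero. We call the resulting relation \emph{tame isogeny}. For projective curves it is the same as isogeny. There are two opposite possibilities for hyperbolic curves over $\Fbar$.

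\begin{itemize}
\item[(A)] Does Theorem \ref{moch} hold for tame isogeny?
\item[(B)] Are any two affine hyperbolic curves, or any two projective ones, tamely isogenous?
\end{itemize}

For projective curves (B) is the common cover problem, which grew out of the work of Bogomolov and Tschinkel \cite{BT} and has been publicised by Litt. Krishnamoorthy \cite{Kri} studied how much of the theory behind Theorem \ref{moch} survives in characteristic $p$.

The known general constructions control only one of the two maps. Bogomolov and Tschinkel showed that a hyperelliptic curve over $\Fbar$, $p\ge5$, has \'etale covers dominating any given curve. Buonerba \cite{Buo} recently proved the same over $\overline{\QQ}$. In both results the second map is allowed to ramify. The tame Belyi theorem (\cite{Sai}, \cite{SY}) turns any curve over $\Fbar$ into a tame cover of $\PP^1\setminus\{0,1,\infty\}$, but only after more points are removed, and only finitely many curves of a given type are such covers. To my knowledge, no infinite set of tamely isogenous hyperbolic curves of one type was known.

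This paper answers (A) in the negative for every $p$, and answers (B) in the affirmative for curves of genus zero. The main theorem (Theorem \ref{main}) says that \emph{any two hyperbolic curves of genus zero over $\Fbar$ are tamely isogenous}. The isogeny is explicit. For distinct $a_1,\dots,a_r\in\FF_q^*$, the algebraic function
\[
\Big(\sum_{i=1}^r(1-a_it)^{-1/(q-1)}\Big)^{q-1}
\]
is a tame Belyi map on a Kummer cover of the $t$-line. It takes the values $0,1,\infty$ exactly at the points above $t=0,\infty,a_1^{-1},\dots,a_r^{-1}$. The projective cases of (A) and (B), and (B) for arbitrary affine curves of positive genus, are not settled here.

The summands above are, up to normalization, torsion points of the adjoint of the Carlitz module (see \cite[Chapter 3]{Gos}). Lemma \ref{indep} is an elementary relative of Drinfeld's vanishing lemma \cite{Dri}. The identity behind Lemma \ref{etale} says that the Kummer curve is Frobenius nonclassical in the sense of \cite{HV}. No results from these theories are needed in the proofs.

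Section 2 fixes the terminology, and Section 3 proves the main theorem. In Section 4 we combine it with formal patching. We show that, for odd $p$, one tame isogeny class contains infinitely many curves of each affine hyperbolic type other than $(0,3)$. Section 5 gives the consequences for tame fundamental groups.

\section{Definitions and notations}

Throughout, $p$ is a prime and $k=\Fbar$. A \emph{curve} is a smooth connected curve, over $k$ unless otherwise stated. The smooth compactification of a curve $U$ is denoted by $\overline U$. The points of $\overline U\setminus U$ are the \emph{punctures} of $U$. If $\overline U$ has genus $g$ and there are $n$ punctures, then $U$ has \emph{type} $(g,n)$ and we put $\chi(U)=2-2g-n$. The curve is \emph{hyperbolic} if $\chi(U)<0$. The coordinate ring of an affine curve $U$ is written $k[U]$. We put
\[
T=\PP^1\setminus\{0,1,\infty\}.
\]

A \emph{tame cover} is a finite \'etale morphism of curves $V\to U$ such that all ramification indices of $\overline V\to\overline U$ are prime to $p$. If its degree is $d$, then $\chi(V)=d\,\chi(U)$ by the Hurwitz formula. Two curves $U$ and $U'$ are \emph{tamely isogenous}, written $U\sim U'$, if some curve is a tame cover of both. A composite of tame covers is a tame cover. If $V$ and $V'$ are tame covers of $U$, then each connected component of $V\times_UV'$ is a tame cover of $V$ and of $V'$. Hence $\sim$ is an equivalence relation.

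For an affine curve $U$, let $R_U$ be the union of the coordinate rings of its tame covers inside a separable closure of its function field. The \emph{tame fundamental group} is $\pi_1^t(U)=\Aut(R_U/k[U])$. It is a topologically finitely generated profinite group \cite[XIII, Corollaire 2.12]{SGA}. A tame cover $V\to U$ of degree $d$ identifies $R_V$ with $R_U$, and $\pi_1^t(V)$ with an open subgroup of index $d$ in $\pi_1^t(U)$.

\section{Genus zero}

\begin{thm}[Main theorem]\label{main}
Let $U$ be a hyperbolic curve of genus zero over $k$. Then $U$ has an abelian \'etale cover of degree prime to $p$ which is also a tame cover of $T$. In particular, any two hyperbolic curves of genus zero over $k$ are tamely isogenous.
\end{thm}

We first construct the cover and prove three lemmas about it. Choose a coordinate $t$ for which $0$ and $\infty$ are punctures. Then
\[
U=\PP^1\setminus\{0,\infty,a_1^{-1},\dots,a_r^{-1}\}
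\]
with $r\geq1$ and $a_1,\dots,a_r\in k^*$ distinct. Choose a power $q$ of $p$ such that all the $a_i$ lie in $\FF_q$. Let $Z\to U$ be the finite \'etale cover defined by
\[
y_i^{q-1}=\frac1{1-a_it},\qquad 1\le i\le r.
\]
A product $\prod(1-a_it)^{m_i}$ is a $(q-1)$-th power in $k(t)$ only if $q-1$ divides every $m_i$. By Kummer theory, $Z$ is connected and Galois over $U$ with group $(\FF_q^*)^r$. The order of this group is prime to $p$, so $Z\to U$ is a tame cover.

The $y_i$ are units on $Z$. They satisfy $y_i=(1-a_it)y_i^q$, that is, $y_i^q-y_i=a_it\,y_i^q$. Since $a_i\in\FF_q$, we obtain for all $c_1,\dots,c_r\in\FF_q$ the identity
\begin{equation}\label{key}
\Big(\sum_i c_iy_i\Big)^q-\sum_i c_iy_i=t\Big(\sum_i c_ia_iy_i\Big)^q.
\end{equation}
Put
\[
\beta=y_1+\dots+y_r,\qquad \Omega=\PP^1\setminus\PP^1(\FF_q).
\]

\begin{lm}\label{indep}
For every $P\in Z(k)$, the elements $y_1(P),\dots,y_r(P)$ of $k$ are linearly independent over $\FF_q$.
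\end{lm}

\begin{proof}
Suppose that $\sum c_iy_i(P)=0$ with $c_i\in\FF_q$. Since $t(P)\neq0$, the identity \eqref{key} gives $\sum c_ia_iy_i(P)=0$. This is again a relation with coefficients in $\FF_q$. By induction,
\[
\sum_i a_i^m\,c_iy_i(P)=0\qquad\text{for all }m\ge0.
\]
The $a_i$ are distinct, so the Vandermonde determinant shows that $c_iy_i(P)=0$ for each $i$. As $y_i$ is a unit, $c_i=0$.
\end{proof}

\begin{lm}\label{etale}
The function $\beta$ defines an \'etale morphism $Z\to\Omega$.
\end{lm}

\begin{proof}
By Lemma \ref{indep}, the function $h=\sum a_iy_i$ is a unit on $Z$. Taking all $c_i=1$ in \eqref{key} gives
\[
\beta^q-\beta=t\,h^q.
\]
The right side is a unit, so $\beta$ takes no value in $\FF_q$. Thus $\beta$ maps $Z$ into $\Omega$. Differentiating the same equation gives
\[
d\beta=-h^q\,dt.
\]
The form $dt$ has no zero on $Z$, because $Z\to U$ is \'etale. Hence $d\beta$ has no zero on $Z$.
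\end{proof}

It remains to see that this morphism is finite and tame. Both properties are read off at the punctures.

\begin{lm}\label{cusps}
Let $P$ be a puncture of $Z$, and let $e_P$ be the ramification index of $\beta:\overline Z\to\PP^1$ at $P$.
\begin{enumerate}
\item If $t(P)=a_i^{-1}$ for some $i$, then $\beta(P)=\infty$ and $e_P=1$.
\item If $t(P)=\infty$, then $\beta(P)=0$ and $e_P=1$.
\item If $t(P)=0$, then $\beta(P)\in\FF_q$ and $e_P=1+q+\dots+q^{m-1}$ for some $m$ with $1\le m\le r$.
\end{enumerate}
\end{lm}

\begin{proof}
Every element of a Laurent series field $k((s))$ has a $(q-1)$-th root in $k((s^{1/(q-1)}))$. In the first two cases, one of the functions $1-a_it$ has order $\pm1$ at the point $t(P)$ of $\PP^1$. So in these cases $\overline Z\to\overline U$ has ramification index exactly $q-1$ at $P$.

(1) The function $y_i$ has a simple pole at $P$, and the $y_j$ with $j\ne i$ are regular there. So $\beta$ has a simple pole at $P$.

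(2) The complete local ring at $P$ has a uniformizer $u$ with $u^{q-1}=1/t$. We have $(y_i/u)^{q-1}=t/(1-a_it)$, and therefore
\[
y_i=\gamma_iu+O(u^2),\qquad \gamma_i^{q-1}=-a_i^{-1}.
\]
Thus $\gamma_i$ is an eigenvector of the $\FF_q$-linear map $\gamma\mapsto\gamma^q$ on $k$, with eigenvalue $-a_i^{-1}\in\FF_q$. These eigenvalues are distinct, so the $\gamma_i$ are linearly independent over $\FF_q$. In particular $\sum\gamma_i\neq0$, and $\beta$ has a simple zero at $P$.

(3) The cover $\overline Z\to\overline U$ is unramified over $t=0$, so the complete local ring at $P$ is $k[[t]]$. For $a\in\FF_q$ put
\[
F_a=\prod_{j\ge0}\big(1-at^{q^j}\big)\in\FF_q[[t]].
\]
Since $a^q=a$, we have $F_a=(1-at)F_a^q$. Hence $F_{a_i}^{q-1}=y_i^{q-1}$, and $y_i=\zeta_iF_{a_i}$ for some $\zeta_i\in\FF_q^*$. Expanding the product gives $F_a=\sum_{m\ge0}(-a)^mS_m$, where $S_0=1$ and
\[
S_m=\sum_{0\le j_1<\dots<j_m}t^{q^{j_1}+\dots+q^{j_m}}.
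\]
For $m\geq1$ the series $S_m$ has order $1+q+\dots+q^{m-1}$, which is strictly increasing in $m$. Now
\[
\beta=\sum_{m\ge0}(-1)^m\Big(\sum_i\zeta_ia_i^m\Big)S_m.
\]
In particular $\beta(P)=\sum\zeta_i\in\FF_q$. The matrix $(a_i^m)_{1\le i,m\le r}$ is invertible, because the $a_i$ are distinct and nonzero. So there is a least $m\geq1$ with $\sum\zeta_ia_i^m\neq0$, and it is at most $r$. The order of $\beta-\beta(P)$ is the order of this $S_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{etale}, the morphism $\beta:\overline Z\to\PP^1$ is nonconstant, hence finite, and it maps $Z$ into $\Omega$. By Lemma \ref{cusps}, it maps every puncture of $Z$ into $\PP^1(\FF_q)$. Therefore $\beta^{-1}(\Omega)=Z$, and $Z\to\Omega$ is finite. It is \'etale by Lemma \ref{etale}. Every index in Lemma \ref{cusps} is congruent to $1$ modulo $p$, so $Z\to\Omega$ is a tame cover.

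Finally, $s\mapsto s^{q-1}$ is a tame cover $\Omega\to T$. Hence $\beta^{q-1}:Z\to T$ is a tame cover.
\end{proof}

\noindent{\bf Remark.} Counting poles shows that $\beta$ has degree $r(q-1)^{r-1}$. For $r=2$, which is the case of four punctures, $\overline Z$ is a Fermat curve of degree $q-1$. The map $\beta$ then has degree $2(q-1)$. It ramifies only at the $q-1$ points over $t=0$ with $\zeta_1a_1+\zeta_2a_2=0$, and its index at each of them is $q+1$. This agrees with the Hurwitz formula
\[
(q-1)(q-4)=-4(q-1)+q(q-1).
\]

\begin{cor}\label{fail}
For every $p$ and every $n\ge4$, infinitely many pairwise nonisomorphic curves of type $(0,n)$ over $k$ are tamely isogenous to $T$. So Theorem \ref{moch} fails for tame isogeny in every positive characteristic.
\end{cor}

\begin{proof}
The finite set of cross ratios of the punctures is an isomorphism invariant, and it can be made to contain any element of $k\setminus\{0,1\}$. So there are infinitely many curves of type $(0,n)$, and Theorem \ref{main} applies to all of them.
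\end{proof}

The restriction to $\Fbar$ in the main theorem is necessary.

\begin{pro}
Let $K\supset k$ be an algebraically closed field. A hyperbolic curve $V$ of genus zero over $K$ is tamely isogenous to $T_K$ if and only if it is defined over $k$.
\end{pro}

\begin{proof}
One direction follows from Theorem \ref{main} by base change. For the other, let $W$ be a tame cover of both $V$ and $T_K$. The tame fundamental group is unchanged by an extension of algebraically closed fields (see \cite{Lan}). So $W=(W_0)_K$ for a curve $W_0$ over $k$. A divisor on $\overline W_0$ which becomes principal over $K$ is already principal. Hence every unit on $W$ is a unit on $W_0$ times a constant in $K^*$.

Choose a coordinate $x$ on $V$ for which $0,1,\infty$ are punctures. Write $x=cu$ and $x-1=c'u'$, with $u,u'\in k[W_0]^*$ and $c,c'\in K^*$. Then $u'=(c/c')u-1/c'$. The functions $1$ and $u$ are linearly independent, and $K[W]=k[W_0]\otimes_kK$. So both coefficients lie in $k$, and $x\in k[W_0]$.

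If $\lambda$ is any other puncture of $V$, write $x-\lambda=c''u''$ in the same way. The same argument shows that $1/c''$ and $\lambda/c''$ lie in $k$. Thus $\lambda\in k$.
\end{proof}

\section{Higher genus}

There is only one curve of type $(0,3)$. In odd characteristic, this is the only affine hyperbolic type for which finiteness survives.

\begin{thm}\label{types}
Let $p$ be odd. Let $n\ge1$ and $2g-2+n>0$, with $(g,n)\neq(0,3)$. Then infinitely many pairwise nonisomorphic curves of type $(g,n)$ over $k$ are tamely isogenous to $T$.
\end{thm}

We assume in this section that $p$ is odd. Most of the curves will be covers of once punctured elliptic curves.

\begin{lm}\label{ell}
For every elliptic curve $E$ over $k$ we have $E\setminus\{0\}\sim T$.
\end{lm}

\begin{proof}
Multiplication by $2$ makes $E\setminus E[2]$ a tame cover of $E\setminus\{0\}$. The quotient by $\pm1$ makes it a tame cover of a curve of type $(0,4)$. Now apply Theorem \ref{main}.
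\end{proof}

We construct covers of elliptic curves by smoothing covers of a nodal cubic. Let $(X_0,x_0)$ be a stable pointed curve over $k$. A finite morphism $Y_0\to X_0$ from a connected nodal curve is called \emph{tame admissible} if the following conditions hold.
\begin{itemize}
\item The preimage of the set of nodes of $X_0$ is the set of nodes of $Y_0$.
\item The morphism is \'etale over the complement of $x_0$ and the nodes, and it is tamely ramified over $x_0$.
\item At each node of $Y_0$, it is given in suitable coordinates on the two branches by $(u,v)\mapsto(u^e,v^e)$, with $p\nmid e$.
\end{itemize}
We use the following standard patching theorem.

\begin{thm}[{\cite[\S3]{Mo1}, \cite{Wew}}]\label{patch}
Let $(X,x)$ be a stable pointed curve over $k[[\tau]]$, with smooth generic fiber and special fiber $(X_0,x_0)$. Let $Y_0\to X_0$ be tame admissible. After a finite extension of $k[[\tau]]$, it is the special fiber of a finite morphism $Y\to X$, where $Y$ is a flat proper curve whose generic fiber is smooth and geometrically connected. On the generic fiber this morphism is \'etale away from $x$. Its ramification indices over $x$ are those of $Y_0\to X_0$ over $x_0$.
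\end{thm}

\begin{pro}\label{origami}
Let $n\geq1$, and let $d_1,\dots,d_n$ be positive integers prime to $p$ with $\sum(d_j-1)=2g-2$ for an integer $g$. Then for all but finitely many elliptic curves $E$ over $k$, the curve $E\setminus\{0\}$ has a tame cover of type $(g,n)$.
\end{pro}

\begin{proof}
For $p\nmid d$, let $C_d:\PP^1\to\PP^1$ be the Chebyshev polynomial, defined by
\[
C_d(z+z^{-1})=z^d+z^{-d}.
\]
The map $z\mapsto z^d+z^{-d}$ has index $2$ at every point over $\pm2$, has index $d$ over $\infty$, and is unramified elsewhere. The map $z\mapsto z+z^{-1}$ ramifies only at $z=\pm1$. It follows that $C_d$ is totally ramified over $\infty$ and \'etale over $\PP^1\setminus\{\pm2,\infty\}$. All points over $\pm2$ have index $2$, except for the points $2$ and $-2$, which have index $1$. Moreover $C_d(2)=2$ and $C_d(-2)=2(-1)^d$.

Let $X_0$ be $\PP^1$ with the points $2$ and $-2$ identified, marked at $x_0=\infty$. Read the subscripts $j$ modulo $n$. Since $\sum(d_j-1)$ is even, there are signs $\epsilon_j$ such that
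\[
\epsilon_{j+1}=(-1)^{d_{j+1}-1}\epsilon_j\qquad\text{for all }j.
\]
Take $n$ copies $L_1,\dots,L_n$ of $\PP^1$, and map $L_j$ to $\PP^1$ by $\epsilon_jC_{d_j}$. The point $2$ of $L_j$ maps to $2\epsilon_j$, and the point $-2$ of $L_{j+1}$ maps to $-2\epsilon_j$. Glue these two points, for each $j$. The result is connected, and all points of index $1$ over $2$ have been paired with all points of index $1$ over $-2$.

The fibers over $2$ and $-2$ have the same degree, so they also contain the same number of points of index $2$. Glue these by any bijection. We obtain a tame admissible cover $Y_0\to X_0$, with indices $d_1,\dots,d_n$ over $x_0$.

The pointed curve $(X_0,x_0)$ is the special fiber of the Tate curve over $k[[\tau]]$, whose $j$-invariant does not lie in $k$. Apply Theorem \ref{patch} to it. Over an algebraic closure of $k((\tau))$, we get a connected cover of the Tate curve which is \'etale away from the origin and has indices $d_1,\dots,d_n$ over it.

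Spread this cover out over an integral $k$-scheme $S$ of finite type. After shrinking $S$, we have an elliptic curve $\mathcal E/S$, a smooth proper curve $\mathcal Y/S$ with geometrically connected fibers, and a finite flat morphism $f:\mathcal Y\to\mathcal E$. The morphism $f$ is \'etale away from the zero section, and $f^*(0)=\sum d_j\sigma_j$ for disjoint sections $\sigma_j$.

For each $s\in S(k)$, the fiber gives a tame cover of $\mathcal E_s\setminus\{0\}$ with $n$ punctures. Its genus is $g$ by the Hurwitz formula. The $j$-invariant of $\mathcal E$ is a nonconstant function on $S$, so it takes all but finitely many values in $k$.
\end{proof}

A separate family is needed when $n=1$ and $p$ divides $2g-1$.

\begin{lm}\label{cyclic}
Let $g\ge2$ and $p\nmid g$. Then infinitely many pairwise nonisomorphic curves of type $(g,1)$ are tamely isogenous to $T$.
\end{lm}

\begin{proof}
For $\lambda\in k\setminus\{\pm2\}$, let $X_\lambda$ be the smooth projective model of
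\[
y^{2g}=(x-\lambda)(x^2-4)^g.
\]
This is a cyclic cover of the $x$-line of degree $2g$, which is prime to $p$. It is totally ramified over $\lambda$ and $\infty$, has index $2$ over $\pm2$, and is unramified elsewhere. By the Hurwitz formula its genus is $g$. Let $U_\lambda$ be $X_\lambda$ with the point over $\lambda$ removed.

Consider also the cover $x=z^{2g}+z^{-2g}$, and let $V_\lambda$ be the $z$-line with the $4g$ points over $\lambda$ removed. Over $\PP^1\setminus\{\lambda\}$, the Galois covers $U_\lambda$ and $V_\lambda$ have the same ramification indices: $2$ over $\pm2$, $2g$ over $\infty$, and $1$ elsewhere. By Abhyankar's lemma, a connected component of their normalized fiber product is finite \'etale over both. This component is Galois over the $x$-line with a group of order prime to $p$, so it is a tame cover of both. Hence $U_\lambda\sim V_\lambda$, and $V_\lambda\sim T$ by Theorem \ref{main}.

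A projective curve of genus $g\ge2$ has only finitely many groups of automorphisms. Each group with rational quotient determines its branch set up to a projective transformation. So a given curve is isomorphic to $X_\lambda$ for only finitely many $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
The case $g=0$ is Corollary \ref{fail}, so let $g\ge1$. If $n=1$ and $p\mid 2g-1$, then $g\ge2$ and $p\nmid g$, and Lemma \ref{cyclic} applies. In the remaining cases put
\[
(d_1,\dots,d_n)=
\begin{cases}
(2g-1,1,\dots,1)&\text{if }p\nmid 2g-1,\\
(2g-2,2,1,\dots,1)&\text{if }p\mid 2g-1\text{ and }n\ge2.
\end{cases}
\]
These are positive integers prime to $p$, and $\sum(d_j-1)=2g-2$. By Proposition \ref{origami}, for all but finitely many $E$ there is a tame cover $V_E\to E\setminus\{0\}$ of type $(g,n)$. By Lemma \ref{ell}, $V_E\sim T$.

Considered as abelian varieties, the elliptic curves over $k$ fall into infinitely many isogeny classes. Indeed, by Deuring's theorem every imaginary quadratic field in which $p$ splits occurs as an endomorphism algebra. The elliptic quotients of a given Jacobian lie in finitely many such classes. Since $E$ is a quotient of the Jacobian of $\overline V_E$, the curves $V_E$ represent infinitely many isomorphism classes.
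\end{proof}

If a curve of genus $g$ is to be made into a tame cover of $T$, the number of points removed cannot be bounded in terms of $g\geq1$. This is because $T$ has only finitely many tame covers of each degree. Up to tame isogeny there is such a bound.

\begin{cor}
Let $p$ be odd, and let $X$ be a projective curve of genus $g\ge1$ over $k$. There is a set $D$ of $4g^2$ points of $X$ such that $X\setminus D\sim T$.
\end{cor}

\begin{proof}
By \cite[Proposition 8.1]{Ful}, there is a separable morphism $X\to\PP^1$ of degree $g+1$ such that each fiber contains at most one ramified point, of index $2$. There are $4g$ branch points, and each has $g$ preimages. Let $D$ be the set of these preimages. Then $X\setminus D$ is a tame cover of a curve of type $(0,4g)$, and Theorem \ref{main} applies.
\end{proof}

\section{Tame fundamental groups}

In this section $p$ is again arbitrary. Tamagawa \cite{Ta1} proved that two hyperbolic curves of genus zero over $k$ with isomorphic tame fundamental groups are isomorphic as schemes. All of this information is lost if the group is known only up to commensurability.

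\begin{cor}
Let $U$ be a hyperbolic curve of genus zero over $k$. Then $\pi_1^t(U)$ has an open normal subgroup, with abelian quotient of order prime to $p$, which is isomorphic to an open subgroup of $\pi_1^t(T)$. The $k$-algebras $R_U$ and $R_T$ are isomorphic.
\end{cor}

\begin{proof}
Let $Z$ be the cover in Theorem \ref{main}. The subgroup is $\pi_1^t(Z)$, and $R_U\cong R_Z\cong R_T$.
\end{proof}

Over the complex numbers, a theorem of Margulis says that the fundamental group of a hyperbolic curve has infinite index in its commensurator only when it is arithmetic (see \cite{Mo2}). For tame covers, the role of the commensurator is played by $\Aut_k(R_U)$. In this respect every hyperbolic curve of genus zero over $k$ behaves like an arithmetic curve.

\begin{cor}
If $U\sim T$, then $\pi_1^t(U)$ has infinite index in $\Aut_k(R_U)$.
\end{cor}

\begin{proof}
Put $A=\Aut_k(R_U)$ and $G=\pi_1^t(U)$, and suppose that $[A:G]$ is finite. For each curve $V$ of type $(0,4)$, choose a common tame cover $W$ of $U$ and $V$. This identifies $R_V$ with $R_U$, and $\pi_1^t(V)$ with a subgroup $G_V$ of $A$ whose ring of invariants is isomorphic to $k[V]$.

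The group $\pi_1^t(W)$ has index $\chi(W)/\chi(U)$ in $G$ and index $\chi(W)/\chi(V)$ in $G_V$. Hence
\[
[A:G_V]=[A:G]\,\frac{\chi(V)}{\chi(U)},
\]
and this number does not depend on $V$. The subgroup $G\cap G_V$ contains $\pi_1^t(W)$, so it is open in $G$. Its index in $G$ is at most $[A:G_V]$.

As $G$ is finitely generated, it has only finitely many open subgroups of bounded index. So one open subgroup $N$ of $G$ is contained in every $G_V$. Since $[A:N]$ is finite, there are only finitely many possibilities for $G_V$, and hence for $V$ up to isomorphism. But there are infinitely many curves of type $(0,4)$ over $k$, a contradiction.
\end{proof}

\end{document}
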